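\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bdp}{\mathbf B_{+}^{\rm div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{thrm}

\begin{document}

\title{Volume of $\R$-divisors by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $D$ be a Weil $\R$-divisor on a normal, proper variety $X$ of dimension
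$n\geq 1$ over a field $K$. Its sections form the $K$-vector space
$$
H^0(X,D):=\{f\in K(X)^*\ |\ D+\dv(f)\geq 0\}\cup\{0\},
$$
of dimension $h^0(D)$. With $m$ running through the real numbers, set
$$
\vol(D):=\limsup_{m\to\infty}\frac{h^0(mD)}{m^n/n!},
$$
and call $D$ {\it big} if this {\it volume} is positive.

Fulger, Koll\'ar and Lehmann \cite{FKL} proved that if adding or subtracting
an effective divisor preserves the volume of a big divisor $D$, then it
preserves every $h^0(mD)$. They also described when this happens, using the
negative part $N_\sigma(D)$ of the Zariski--Nakayama decomposition and the
divisorial augmented base locus $\bdp(D)$; these are recalled in
Definitions \ref{def:sigma} and \ref{def:bplus}. This note gives elementary
proofs of their two theorems. In \cite{FKL} the field is perfect; here it is
arbitrary.

\begin{thrma}
On a normal, proper variety $X$ over a field, consider $\R$-divisors $D$ and
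$E$, with $D$ big and $E\geq 0$. These conditions are equivalent:
\begin{enumerate}[i)]
\item $\vol(D-E)=\vol(D)$.
\item $E\leq N_\sigma(D)$.
\item $h^0(mD'-mE)=h^0(mD')$ whenever $D'\sim_\R D$ and $m>0$.
\item $h^0(mD-mE)=h^0(mD)$ whenever $m>0$.
\end{enumerate}
For $D$ nef and $\R$-Cartier, one can add to the list
\begin{enumerate}[i)]
\setcounter{enumi}{4}
\item $E=0$.
\end{enumerate}
\end{thrma}

\begin{thrmb}
For $X$, $D$ and $E$ as in Theorem A, these conditions are equivalent:
\begin{enumerate}[i)]
\item $\vol(D+E)=\vol(D)$.
\item $\Supp(E)\subseteq\bdp(D)$.
\item $h^0(mD'+rE)=h^0(mD')$ whenever $D'\sim_\R D$ and $m,r>0$.
\item $h^0(mD+mE)=h^0(mD)$ whenever $m>0$.
\end{enumerate}
For $D$ nef and $\R$-Cartier, one can add to the list
\begin{enumerate}[i)]
\setcounter{enumi}{4}
\item $D^{n-1}\cdot E=0$.
\end{enumerate}
\end{thrmb}

The main point is that one missing section forces the volume to drop. Suppose
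for a moment that $X$ is projective, and that a section $s$ of $kD$ vanishes
along a prime divisor $\Gamma$ to order less than $k\mult_\Gamma E$. For degree
reasons, a nonzero section of $lD$ vanishes along $\Gamma$ to order at most a
constant times $l$. So if $l/j$ is small and $m=jk+l$, then the subspace
$$
s^j\cdot H^0(X,lD)\subseteq H^0(X,mD)
$$
meets $H^0(X,mD-mE)$ only in $0$. When $l/j$ is fixed, its dimension grows
like $m^n$.

The proof in \cite{FKL} passes to a nonsingular alteration and applies the
differentiability of the volume, expressed through positive intersection
products \cite{BFJ,Cut13}. Cutkosky \cite[\S3]{Cut21} later treated the
subtraction problem on normal projective varieties over any field. He uses
the computation of volumes by Okounkov bodies, together with the theory of
Zariski decompositions developed in \cite{FKL}. An earlier arithmetic analogue
is due to Moriwaki \cite{Mor}. The device of multiplying by powers of one
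element whose valuation is too small is not new. It comes from the study of
multiplicities in local rings; see Li--Xu \cite[\S2]{LX} and the versions of
Rees's theorem in \cite[Thm.1.4]{BLQ} and \cite[\S7]{Cut26}.

What we add is that this device applies directly to Weil $\R$-divisors on a
proper variety, and that the passage from Theorem A to Theorem B needs only a
line segment of divisors (Lemma \ref{lem:segment}). As a result we use no
alterations, Okounkov bodies, Fujita approximation or positive intersection
products. We do not even need to know that $\vol$ is a limit, that it is
continuous, or that it is invariant under $\R$-linear equivalence.

Section \ref{sec:proofs} contains the proofs of the theorems. The definitions
and lemmas that they rely on follow in Sections \ref{sec:weil} to
\ref{sec:bplus}. Every lemma is proved, including the classical ones; the
results taken for granted are the textbook facts (S1)--(S4) listed in
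Section \ref{sec:weil}.

\section{Proofs of the Theorems}\label{sec:proofs}

We write $|D|_\R$ for the set of effective $\R$-divisors that are $\R$-linearly
equivalent to $D$. A {\it projective model} of $X$ is a birational morphism
$\pi:Y\to X$ with $Y$ normal and projective. The birational transform on $Y$ of
a divisor $S$ on $X$ is denoted by $S_Y$.

\begin{prop}\label{prop:drop}
Let $D$ be a big $\R$-divisor and $E$ an effective $\R$-divisor on $X$.
If $E\not\leq N_\sigma(D)$, then $\vol(D-E)<\vol(D)$.
\end{prop}

\begin{proof}
By assumption there are a prime divisor $\Gamma$ and $G_1\in|D|_\R$ with
$\mult_\Gamma G_1<\mult_\Gamma E$. Fix a projective model $\pi:Y\to X$.
Kodaira's lemma (Lemma \ref{lem:kodaira}) gives an effective ample Cartier
divisor $H$ on $Y$ and $G_0\in|D|_\R$ with $G_0\geq\delta_0\pi_*H$ for some
$\delta_0>0$. Set $G:=(1-t)G_1+tG_0$ and $\delta:=t\delta_0$. For small $t>0$,
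\begin{equation}\label{eq:G}
G\geq\delta\pi_*H\qquad\mbox{and}\qquad
\mult_\Gamma G+\delta\,(H^n)<\mult_\Gamma E.
\end{equation}

Write $G=D+\sum_ia_i\dv(f_i)$, and for real $m>0$ put
$g_m:=\prod_if_i^{\lfloor ma_i\rfloor}$. The difference between $mG$ and
$mD+\dv(g_m)$ is a combination of the $\dv(f_i)$ with coefficients in $[0,1)$.
Hence there is an effective $\Z$-divisor $S$, independent of $m$, such that
\begin{equation}\label{eq:round}
mG-S\leq mD+\dv(g_m)\leq mG+S.
\end{equation}
Put $l:=\lfloor\delta m\rfloor$ and $W_m:=H^0(Y,lH-S_Y)$, and let $w\in W_m$ be
nonzero. On $X$ we have $\dv(w)\geq S-l\pi_*H\geq S-mG$, so
$g_mw\in H^0(X,mD)$ by the left half of \eqref{eq:round}.

Every prime divisor on $Y$ has $H$-degree at least $1$, and both $H$ and
$lH+\dv_Y(w)$ are effective. Thus
$$
\ord_\Gamma(w)\leq\mult_{\Gamma_Y}\bigl(lH+\dv_Y(w)\bigr)
\leq H^{n-1}\cdot\bigl(lH+\dv_Y(w)\bigr)=l\,(H^n).
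$$
By the right half of \eqref{eq:round},
$$
\mult_\Gamma\bigl(mD+\dv(g_mw)\bigr)\leq
m\bigl(\mult_\Gamma G+\delta\,(H^n)\bigr)+\mult_\Gamma S.
$$
This bound does not depend on $w$, and by \eqref{eq:G} it is less than
$m\mult_\Gamma E$ for $m\gg 0$. For such $m$ the subspace
$g_mW_m\subseteq H^0(X,mD)$ meets $H^0(X,mD-mE)$ only in $0$. Therefore, by
(S2),
$$
h^0(mD)-h^0(mD-mE)\geq\dim W_m=\delta^n(H^n)\frac{m^n}{n!}+O(m^{n-1})
$$
for all large real $m$. It follows that
$\vol(D)\geq\vol(D-E)+\delta^n(H^n)$, and both volumes are finite by
Lemma \ref{lem:kodaira}.
\end{proof}

\subsection*{Proof of Theorem A}
Proposition \ref{prop:drop} gives $i)\to ii)$. Assume $ii)$, and let
$f\in H^0(X,mD')$ be nonzero. Then $D'+\frac1m\dv(f)$ lies in $|D|_\R$, so it
dominates $N_\sigma(D)$ and hence $E$. This says that $f\in H^0(X,mD'-mE)$,
which proves $iii)$. Taking $D'=D$ gives $iv)$, and $iv)\to i)$ holds by the
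definition of the volume. If $D$ is nef and $\R$-Cartier, then $N_\sigma(D)=0$
by Lemma \ref{lem:nef}, so $ii)$ reads $E=0$.
\qed

\subsection*{Proof of Theorem B}
Suppose that a component $\Gamma$ of $E$ is not contained in $\bdp(D)$. By
Lemma \ref{lem:perturb}, there are $0<\epsilon\leq\mult_\Gamma E$ and
$G\in|D+\epsilon\Gamma|_\R$ with $\mult_\Gamma G=0$. The divisor
$G+(E-\epsilon\Gamma)\in|D+E|_\R$ shows that $E\not\leq N_\sigma(D+E)$.
Proposition \ref{prop:drop}, applied to $D+E$, gives $\vol(D)<\vol(D+E)$.
Hence $i)\to ii)$.

Assume $ii)$, and let $f\in H^0(X,mD'+rE)$ be nonzero. The divisor
$D'+\frac1m\dv(f)\sim_\R D$ can have negative coefficients only along
components of $E$. By Lemma \ref{lem:segment} it is effective, that is,
$f\in H^0(X,mD')$. Hence $ii)\to iii)$, and $iii)\to iv)\to i)$ follows as in
Theorem A.

From now on $D$ is nef and $\R$-Cartier. Given a projective model
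$\pi:Y\to X$, we write $L:=\pi^*D$. For every prime divisor $\Gamma$ on $X$ we
have $D^{n-1}\cdot\Gamma=L^{n-1}\cdot\Gamma_Y\geq 0$ by (S4). So $v)$ fails
exactly when $D^{n-1}\cdot\Gamma>0$ for some component $\Gamma$ of $E$.

To prove $v)\to ii)$, let $\Gamma$ be a component of $E$ not contained in
$\bdp(D)$. By (S3) there is an effective ample Cartier divisor $H$ on $Y$ that
contains neither $\Gamma_Y$ nor any $\pi$-exceptional divisor. Lemma
\ref{lem:perturb} gives $\epsilon>0$ and $G\in|D-\epsilon\pi_*H|_\R$ with
$\mult_\Gamma G=0$. Since $G+\epsilon\pi_*H\sim_\R D$ is $\R$-Cartier, we can
form
$$
N:=\pi^*(G+\epsilon\pi_*H)-\epsilon H\sim_\R L-\epsilon H.
$$
Its non-exceptional coefficients are those of $G$. Its exceptional coefficients
are those of $\pi^*(G+\epsilon\pi_*H)$, which is effective by Lemma
\ref{lem:cone}. Thus $N$ is effective and does not contain $\Gamma_Y$. By
Lemma \ref{lem:cone} again, $N\cdot\Gamma_Y$ is an effective cycle, so (S4)
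gives
$$
L^{n-1}\cdot\Gamma_Y-(\epsilon H)^{n-1}\cdot\Gamma_Y=
\sum_{i=0}^{n-2}L^i\cdot(\epsilon H)^{n-2-i}\cdot N\cdot\Gamma_Y\geq 0.
$$
Therefore $D^{n-1}\cdot\Gamma>0$, and $v)$ fails.

To prove $i)\to v)$, let $\Gamma$ be a component of $E$ with
$D^{n-1}\cdot\Gamma>0$. After blowing up $Y$ and normalizing, we may assume that
the ideal sheaf of $\Gamma$ generates an invertible ideal $\mathcal O_Y(-C)$.
Then $\pi_*C=\Gamma$. Choose an ample Cartier divisor $H$ on $Y$ such that
$H+C$ is ample. For $0<t\leq\mult_\Gamma E$ and $m>0$, pulling back (Lemma
\ref{lem:cone}) and pushing forward give
$$
H^0(X,mD)\subseteq H^0(Y,mL)\qquad\mbox{and}\qquad
H^0\bigl(Y,m(L+tC)\bigr)\subseteq H^0\bigl(X,m(D+E)\bigr).
$$
Now $L+tC=P-Q$, where $P:=L+t(H+C)$ and $Q:=tH$ are ample. By Lemma
\ref{lem:siu} we have $\vol(D)\leq(L^n)$, whereas
$$
\vol(D+E)\geq(P^n)-n\,(P^{n-1}\cdot Q)=(L^n)+nt\,(L^{n-1}\cdot C)+O(t^2).
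$$
As $L^{n-1}\cdot C=D^{n-1}\cdot\Gamma>0$, a small $t$ gives
$\vol(D+E)>\vol(D)$.
\qed

\begin{rmk}
The first order expansion in the last paragraph is taken from
\cite[\S3]{BFJ}. For projective $X$, the equivalence of $ii)$ and $v)$ in
Theorem B is the codimension 1 case of Nakamaye's theorem \cite{Nakamaye}, in
the form proved by Birkar \cite{Bir}. That theorem is not used above.
\end{rmk}

\section{Weil divisors}\label{sec:weil}

Varieties are integral, and dimensions of vector spaces and intersection
numbers are taken over $K$. An {\it $\R$-divisor} is a finite real combination
of prime divisors. It is {\it $\R$-Cartier} if it is a real combination of
Cartier divisors, and {\it ample} if it is a nonempty positive combination of
ample Cartier divisors. The relation $D\sim_\R D'$ means that $D-D'$ is a real
combination of principal divisors.

We use the following standard facts, in which $Y$ is a normal projective
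variety of dimension $n$ and $H$ is an ample Cartier divisor on $Y$.

\begin{enumerate}
\item[(S1)] (Chow's lemma.) $X$ has a projective model $\pi:Y\to X$. Any such
$\pi$ is an isomorphism over the complement of a closed subset of codimension
at least $2$ in $X$. In particular $\pi_*\dv_Y(f)=\dv_X(f)$.

\item[(S2)] (Serre; Hilbert polynomials.) Let $S$ be a $\Z$-divisor on $Y$.
For integers $l\gg 0$ the sheaf $\mathcal O_Y(lH+S)$ is globally generated;
this also holds if $Y$ is only quasiprojective. For $l\gg0$ the function
$h^0(lH+S)$ is a polynomial with leading term $(H^n)\,l^n/n!$. If $Q$ is a
nonzero effective Cartier divisor, then $h^0(Q,\mathcal O_Q(lH))$ is eventually
a polynomial with leading term $(H^{n-1}\cdot Q)\,l^{n-1}/(n-1)!$.

\item[(S3)] (Prime avoidance.) Given finitely many prime divisors on $Y$, some
positive multiple of $H$ is linearly equivalent to an effective divisor that
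contains none of them.

\item[(S4)] (Kleiman \cite{Kle}; see \cite[\S\S1.3--1.4]{Laz}.) A product of
$d$ nef $\R$-Cartier divisors has nonnegative degree on every effective
$d$-cycle of $Y$. The sum of a nef and an ample $\R$-divisor is ample.
Ampleness is an open condition on any finite dimensional space of $\R$-Cartier
divisors, and has its usual meaning for $\Q$-Cartier $\Q$-divisors. (These
statements can be checked over the algebraic closure of $K$.)
\end{enumerate}

Fact (S4) and Lemmas \ref{lem:cone} and \ref{lem:siu} are needed only for
part $v)$ of the theorems.

We begin with Kodaira's lemma. The proof is the usual one
(cf.\ \cite[Prop.2.2.6]{Laz}), once poles on $Y$ are bounded by local equations
as in \cite[\S3]{FKL}.

\begin{lem}\label{lem:kodaira}
Let $\pi:Y\to X$ be a projective model and $D$ an $\R$-divisor on $X$. Then
$\vol(D)<\infty$. If $D$ is big, then there are an effective ample Cartier
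divisor $H$ on $Y$, a number $\delta>0$ and $G\in|D|_\R$ with
$G\geq\delta\pi_*H$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many affine open sets $U_i$, and choose nonzero
$\phi_i\in\mathcal O_X(U_i)$ with $\dv(\phi_i)\geq D$ on $U_i$. By (S2) there
is an ample Cartier divisor $M$ on $Y$ with $M\geq\dv_Y(\phi_i)$ for all $i$.
Let $m>0$ and $l:=\lceil m\rceil$. If $f\in H^0(X,mD)$, then $f\phi_i^l$ is
regular on $U_i$, hence on $\pi^{-1}U_i$. Thus
$$
H^0(X,mD)\subseteq H^0(Y,lM),
$$
and $\vol(D)\leq(M^n)$.

By (S3) there is an effective $H\sim kM$, with $k>0$, such that $\pi_*H$ shares
no component with $D$ or with $\pi_*M$. The subspace $H^0(Y,lM-H)$ of
$H^0(Y,lM)$ has codimension $h^0(lM)-h^0((l-k)M)=O(m^{n-1})$. If $D$ is big,
then for some $m$ this subspace contains a nonzero $f\in H^0(X,mD)$. On $X$ we
then have
$$
\dv(f)\geq\pi_*H-l\pi_*M\qquad\mbox{and}\qquad\dv(f)\geq-mD.
$$
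Using the first inequality along the components of $\pi_*H$ and the second
elsewhere, we get $mD+\dv(f)\geq\pi_*H$. Take $G:=D+\frac1m\dv(f)$ and
$\delta:=\frac1m$.
\end{proof}

The next two lemmas are well known. The second is the asymptotic Riemann--Roch
bound together with Siu's inequality \cite[Thm.2.2.15]{Laz}. We include the
proof because real coefficients are allowed in our definition of $\vol$.

\begin{lem}\label{lem:cone}
On a normal variety, every effective $\R$-Cartier divisor is a nonnegative
combination of effective Cartier divisors. In particular, its pullback to a
projective model is effective.
\end{lem}

\begin{proof}
Write the divisor as $\sum_{i=1}^ra_iM_i$ with $M_i$ Cartier. The cone
$\{x\in\R^r\ |\ \sum_ix_iM_i\geq 0\}$ is cut out by finitely many linear
inequalities with integer coefficients, so it is generated by integer vectors.
\end{proof}

\begin{lem}\label{lem:siu}
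On a normal projective variety $Y$ of dimension $n$, let $L$ be a nef
$\R$-Cartier divisor and let $P$, $Q$ be ample $\R$-divisors. Then
$$
\vol(L)\leq(L^n)\qquad\mbox{and}\qquad
\vol(P-Q)\geq(P^n)-n\,(P^{n-1}\cdot Q).
$$
\end{lem}

\begin{proof}
By (S2) every Cartier divisor is a difference of two effective ample Cartier
divisors. So $L$, $P$ and $Q$ are real combinations of effective ample Cartier
divisors $H_1,\dots,H_r$, with $r\geq1$. Replace the coefficients of $L$ and
$Q$ by slightly larger rational numbers, and those of $P$ by slightly smaller
ones. This cannot decrease $\vol(L)$ or increase $\vol(P-Q)$, and it changes
the intersection numbers as little as we like. By (S4) we may therefore assume
that $L$, $P$ and $Q$ are ample $\Q$-Cartier $\Q$-divisors.

Choose an integer $k>0$ with $kL$ Cartier, and a $\Z$-divisor $S$ with
$S\geq sL$ for all $s\in[0,k]$. Then
$h^0(mL)\leq h^0(\lfloor m/k\rfloor kL+S)$, and (S2) gives the first
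inequality.

Both sides of the second inequality are homogeneous of degree $n$. So by (S3)
we may assume that $P$ and $Q$ are Cartier and that $Q\sim Q_1\sim Q_2$, where
$Q_1$ and $Q_2$ are effective and have no common component. For integers
$m,j\geq 0$, the kernel of the composite
$$
H^0(Y,mP-jQ_2)\subseteq H^0(Y,mP)\to H^0\bigl(Q_1,\mathcal O_{Q_1}(mP)\bigr)
$$
is $H^0(Y,mP-jQ_2-Q_1)$. Hence
$h^0(mP-jQ)-h^0(mP-(j+1)Q)\leq h^0(Q_1,\mathcal O_{Q_1}(mP))$. Summing over
$0\leq j<m$ gives
$$
h^0(mP-mQ)\geq h^0(mP)-m\,h^0\bigl(Q_1,\mathcal O_{Q_1}(mP)\bigr),
$$
and we conclude by (S2).
\end{proof}

\section{Divisorial Zariski decompositions}\label{sec:zariski}

\begin{defn}[{\cite[Ch.III]{Nakayama}, \cite[\S4]{FKL}}]\label{def:sigma}
For a big $\R$-divisor $D$ and a prime divisor $\Gamma$ on $X$, set
$$
\sigma_\Gamma(D):=\inf\{\mult_\Gamma G\ |\ G\in|D|_\R\}
\qquad\mbox{and}\qquad
N_\sigma(D):=\sum_\Gamma\sigma_\Gamma(D)\,\Gamma.
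$$
\end{defn}

The set $|D|_\R$ is nonempty and each of its members dominates $N_\sigma(D)$,
so the sum is finite. Beyond the definition we need only one standard fact.

\begin{lem}\label{lem:nef}
If $D$ is big, nef and $\R$-Cartier, then $N_\sigma(D)=0$.
\end{lem}

\begin{proof}
Take $G\geq\delta\pi_*H$ as in Lemma \ref{lem:kodaira}, and let $\Gamma$ be a
prime divisor on $X$. For $0<t<1$ the divisor $(1-t)\pi^*D+t\delta H$ is ample
by (S4). By (S3) it is $\R$-linearly equivalent to an effective divisor $B_t$
that does not contain $\Gamma_Y$. Then
$\pi_*B_t+t(G-\delta\pi_*H)\in|D|_\R$, so
$\sigma_\Gamma(D)\leq t\mult_\Gamma G$. Let $t\to 0$.
\end{proof}

\section{Divisorial augmented base locus}\label{sec:bplus}

\begin{defn}[{\cite[\S\S4--5]{FKL}}]\label{def:bplus}
An $\R$-divisor $A$ on $X$ is {\it ample in codimension 1} if it is ample on
some open set whose complement has codimension at least $2$. For a big
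$\R$-divisor $D$, consider all decompositions $D=A+F$ with $A$ ample in
codimension 1 and $F\geq 0$. Then $\bdp(D)$ is the union of the prime divisors
that are components of every such $F$.
\end{defn}

Ampleness in codimension 1 is preserved by $\R$-linear equivalence. Indeed, if
$A_1$ is an ample Cartier divisor, $a>0$ and $b\neq 0$, then
$$
aA_1+b\dv(f)=\bigl(a-\tfrac bk\bigr)A_1+\tfrac bk\bigl(A_1+\dv(f^k)\bigr),
$$
and we can choose the integer $k$ so that $0<b/k<a$. It follows that every big
$D$ has a decomposition as above. Namely, in Lemma \ref{lem:kodaira} the
divisor $\pi_*H$ is ample in codimension 1 by (S1), and we can take
$F=G-\delta\pi_*H$.

\begin{lem}\label{lem:perturb}
Let $D$ be big, $\Gamma\not\subseteq\bdp(D)$ a prime divisor and $B$ a
$\Z$-divisor. Then there are arbitrarily small $\epsilon>0$ for which some
member of $|D+\epsilon B|_\R$ does not contain $\Gamma$.
\end{lem}

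\begin{proof}
Choose a decomposition $D=A+F$ with $\mult_\Gamma F=0$. Removing a closed set
of codimension at least $2$ changes neither divisors nor their linear
equivalence. So we may work on an open set where $A=\sum_ia_iA_i$, with $a_i>0$
and $A_i$ ample and Cartier. Then
$$
D+\tfrac{a_1}kB=\tfrac{a_1}k(kA_1+B)+\sum_{i>1}\tfrac{a_i}k(kA_i)+F.
$$
For $k\gg 0$ the sheaves associated to $kA_1+B$ and to the $kA_i$ are globally
generated. Hence each of these divisors is linearly equivalent to an effective
one that does not contain $\Gamma$. Take $\epsilon=a_1/k$.
\end{proof}

\begin{lem}\label{lem:segment}
Let $D$ be big and $G\sim_\R D$. If every prime divisor with negative
coefficient in $G$ lies in $\bdp(D)$, then $G$ is effective.
\end{lem}

\begin{proof}
Choose a decomposition $D=A+F$, and let $t$ be the largest number in $[0,1]$
for which $F_t:=(1-t)F+tG$ is effective. Suppose that $t<1$. By maximality
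there is a prime divisor $\Gamma$ with $\mult_\Gamma F_t=0$ and
$\mult_\Gamma G<0$. The divisor
$$
D-F_t=(1-t)A+t(D-G)\sim_\R(1-t)A
$$
is ample in codimension 1. So the decomposition $D=(D-F_t)+F_t$ shows that
$\Gamma\not\subseteq\bdp(D)$, contrary to the assumption. Hence $t=1$ and
$G\geq 0$.
\end{proof}

\end{document}
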